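# Connected $k$-Center and $k$-Diameter Clustering in Normed Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the connected $k$-center and $k$-diameter problems, the points must be split into $k$ disjoint clusters, each connected in a given graph. Drexler et al. obtained an $O(d^{2+1/p})$-approximation for $L_p$-metrics in $\mathbb R^d$. We show that for every norm on $\mathbb R^d$ both problems are NP-hard to approximate within $\Omega(d/\log d)$ and can be approximated within $O(d^{3/2})$. For $L_p$ with $p\ge 2$ the ratio improves to $O(d^{1+1/p})$. This determines the approximability under the maximum norm up to a factor $O(\log d)$. In Euclidean spaces of arbitrary dimension we obtain the ratio $O(\log^{3/2}k)$.

The algorithms make overlapping clusters disjoint by processing them in a suitable order. We prove that our orders are optimal up to logarithmic factors for every $p$. As a consequence, no improvement of the well-separated partitions of Drexler et al. can bring their guarantee down to $O(\log k)$.

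## 1 Introduction

Many data sets carry both a distance and a neighborhood structure. Tide gauges, for example, can be compared by their sea level records, while a useful cluster of gauges should also cover a contiguous region. Ge et al. [10] and Drexler et al. [6] model this as follows.

**Problem 1.** The input consists of a set $V$ of $n$ points, a metric $\operatorname{dist}$ on $V$, an integer $k<n$, and an undirected *connectivity graph* $G=(V,E)$. A solution partitions $V$ into $k$ clusters that induce connected subgraphs of $G$. In *connected $k$-center*, every cluster contains a center, and we minimize the largest distance from a point to its center. In *connected $k$-diameter*, we minimize the largest diameter of a cluster.

**Disjoint and non-disjoint clusters.** If clusters may overlap, both problems have 2-approximations [6], so the difficulty lies in disjointness. Unless stated otherwise, clusters are disjoint. The main result of [6] is a constant ratio in constant dimension, namely $O(d^{2+1/p})$ for $L_p$-metrics in $\mathbb R^d$ and $O(2^{3D})$ for doubling dimension $D$. For general metrics their ratio is $O(\log^2k)$. They ask for the gaps between upper and lower bounds to be closed, and they propose better *well-separated partitions* as a way to do so.

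**Results.** Our main theorem shows that the best possible ratio is polynomial in the dimension for every norm, and it identifies the exponent for $L_\infty$.

**Theorem 2.** The following statements hold for both connected $k$-center and connected $k$-diameter, with absolute constants.

1. For $L_p$-metrics in $\mathbb R^d$, $1\le p\le\infty$, there is a deterministic polynomial-time $O(d^{1+1/\max\{p,2\}})$-approximation. For $L_\infty$ the ratio is at most $16d+2$.
2. For every fixed norm on $\mathbb R^d$ there is a deterministic polynomial-time $O(d^{3/2})$-approximation.
3. For every fixed $d\ge d_0$ and every norm on $\mathbb R^d$, approximation within $d/(50\ln d)$ is NP-hard, even for a fixed $k\le(2d+1)^d$.

Our second main result, Theorem 11, shows that the exponents in part 1 are optimal for a framework that contains the one of [6].

**Techniques.** We compute overlapping clusters and process them one at a time. The loss is the largest distance that can be traveled along a sequence of overlapping clusters that descends in the processing order. Layered partitions pay for each of their $d+1$ layers separately. We construct an order in which all layers together cost only as much as two of them.

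The matching lower bound for orders uses Steiner points and a determinant estimate. The hardness proof builds a recursive instance in which the number of available clusters is halved at every level. By the Brunn–Minkowski inequality, a halving needs to give up only a tiny part of the space.

**Related work.** Connected $k$-center was introduced in [10]. Eube and Röglin [8] proved $\Omega(\log^*k)$-hardness in general metrics and gave exact algorithms for bounded treewidth. We know of no earlier hardness bound that is polynomial in the dimension for Euclidean or maximum norms.

Several of our ingredients have precedents.

- The procedure in Lemma 5 is essentially that of [10]. For an arbitrary order it can lose a factor $\Omega(k)$ [6, Appendix A].
- Definition 3 is a metric version of the low-diameter orderings of Ghaffari, Kuhn and Maus [11].
- Counting the clusters that enter a subgraph through a small interface is the idea behind the gap examples in [6].
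- Vander Woude et al. [16] used the Brunn–Minkowski inequality to count the parts of a partition near a point.
- Bubeck et al. [3] bounded the movement of Steiner points of nested sets in terms of mean width.

**Outline.** Section 2 lists all bounds and defines the orders. Section 3 contains the algorithms and the lower bound for orders. Section 4 proves hardness.

## 2 Overview and First Observations

| Setting | Ratio in [6] | New ratio | New hardness |
|---|---|---|---|
| $L_\infty$ in $\mathbb R^d$ | $O(d^2)$ | $O(d)$ | $\Omega(d/\log d)$ |
| $L_p$ in $\mathbb R^d$, $p\ge2$ | $O(d^{2+1/p})$ | $O(d^{1+1/p})$ | $\Omega(d/\log d)$ |
| $L_p$ in $\mathbb R^d$, $p\le2$ | $O(d^{2+1/p})$ | $O(d^{3/2})$ | $\Omega(d/\log d)$ |
| Euclidean, any dimension | $O(\log^2k)$ | $O(\log^{3/2}k)$ | $\Omega(\log k/(\log\log k)^2)$ |
| Doubling dimension $D$ | $O(2^{3D})$ | $O(D^2\log D)$, randomized | $\Omega(D/\log D)$ |

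All the algorithms rest on the following notion.

**Definition 3.** Let $\prec$ be a linear order on a finite metric space $X$, and let $\delta>0$. A *$\delta$-chain* is a sequence $x_0\succ x_1\succ\dots\succ x_t$, $t\ge 0$, with $\operatorname{dist}(x_{i-1},x_i)\le\delta$ for all $i$. The order has *stretch at most $\sigma$ at scale $\delta$* if $\operatorname{dist}(x_0,x_t)\le\sigma\delta$ for every $\delta$-chain.

Orders generalize the partitions of [6]. An $r$-well-separated partition divides the points into groups arranged in $\ell$ layers. Groups in layer $i$ have diameter at most $h_i$ and are more than $2r$ apart. If we sort the points by layer, then a $2r$-chain visits at most one group per layer. Thus the stretch at scale $2r$ is at most

$$\ell+\sum_{i=1}^{\ell}\frac{h_i}{2r}. \tag{1}$$

Up to a constant factor, (1) is also the approximation guarantee that [6] derives from the partition.

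It suffices to compute at most $k$ clusters. To obtain exactly $k$, we repeatedly split off a non-center leaf from a spanning tree of some cluster.

## 3 Algorithms for General Connectivity Graphs

### 3.1 Computing Overlapping Clusters

We start with the greedy step of [6] and recall its proof.

**Lemma 4.** In polynomial time one can find $r>0$, a set $C\subseteq V$ with $|C|\le k$, and connected sets $T_c\ni c$, for $c\in C$, that cover $V$ and satisfy $\operatorname{dist}(v,c)\le r$ for all $v\in T_c$. Moreover, $r\le2\,\mathrm{OPT}$ for $k$-center and $r\le\mathrm{OPT}$ for $k$-diameter.

*Proof.* Given $r$, repeatedly select an uncovered point $c$. Let $T_c$ be its component in the subgraph induced by all points within distance $r$ of $c$. If $r$ is the largest cluster diameter in an optimal solution, then $T_c$ contains the optimal cluster of $c$, so at most $k$ points are selected. Try all pairwise distances and keep the smallest successful $r$. ∎

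### 3.2 Removing the Overlaps

**Lemma 5.** Given the output of Lemma 4 and an order of $C$ with stretch at most $\sigma$ at scale $2r$, one can compute a $(4\sigma+2)$-approximation for either problem in polynomial time.

*Proof.* Process $C$ in increasing order. At step $c$, let $A$ be the set of vertices of $T_c$ that are already assigned. If $A=\emptyset$, open $T_c$ as a new cluster with center $c$. Otherwise every component of $G[T_c\setminus A]$ has a neighbor $u\in A$, since $T_c$ is connected. Add the component to the cluster of one such $u$. This produces at most $k$ disjoint connected clusters that cover $V$.

We claim that if $v$ is assigned at step $c$, then a $2r$-chain leads from $c$ to the center of $v$. This is trivial if a cluster is opened. Otherwise the vertex $u$ was assigned at a step $c'\prec c$. Then $u\in T_c\cap T_{c'}$, so $\operatorname{dist}(c,c')\le2r$, and we prepend $c$ to the chain for $u$.

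Hence the radius is at most $(2\sigma+1)r$, and the diameter is at most twice that. The bounds on $r$ in Lemma 4 complete the proof. ∎

### 3.3 Finding Orders of Small Stretch

#### 3.3.1 Orders for the Maximum Norm

**Lemma 6.** For every finite $X\subset\mathbb R^m$ with the $L_\infty$-metric and every scale, an order of stretch at most $4m$ can be computed in polynomial time.

*Proof.* Normalize the scale to 1. Let $f_i(x)\in\{0,\dots,m\}$ be the distance from $\lfloor x_i\rfloor$ to the nearest multiple of $2m$. The $m$ numbers $f_i(x)$ miss at least one of the $m+1$ possible values, so we may define

$$\theta(x)=\min\big(\{0,\dots,m\}\setminus\{f_1(x),\dots,f_m(x)\}\big).$$

Sort $X$ by increasing $\theta$, breaking ties arbitrarily.

Fix a 1-chain and a coordinate $i$. In each step of the chain, $\lfloor x_i\rfloor$ and $f_i$ change by at most 1. Suppose that $x\succ y$ are consecutive and $f_i(x)>\theta(x)$. Then

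$$f_i(y)\ge f_i(x)-1\ge\theta(x)\ge\theta(y).$$

Since $f_i(y)\ne\theta(y)$, we get $f_i(y)>\theta(y)$.

The chain therefore consists of a prefix on which $f_i<\theta\le m$ and a suffix on which $f_i>\theta\ge0$. Either part may be empty. On the prefix, $\lfloor x_i\rfloor$ avoids the residue $m$ modulo $2m$, and on the suffix it avoids the residue 0. So it varies by at most $2m-2$ on each part. Allowing 1 for the step between the parts and 1 for rounding, the $i$-th coordinates of the endpoints differ by at most $4m-2$. ∎

#### 3.3.2 Orders for Other Norms

Suppose that a map $\Phi:X\to\mathbb R^m$ satisfies

$$\|\Phi x-\Phi y\|_\infty\le\operatorname{dist}(x,y)\le\alpha\|\Phi x-\Phi y\|_\infty. \tag{2}$$

Pulling back the order of Lemma 6 gives an order of $X$ with stretch at most $4m\alpha$.

**Lemma 7.** Linear maps on $\mathbb R^d$ satisfying (2) exist with the following parameters:

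- (a) $m=d$ and $\alpha=d^{1/p}$ for $L_p$;
- (b) $m<2d$ and $\alpha=\sqrt m$ for $L_p$ with $p\le2$;
- (c) $m\le4d$ and $\alpha=3\sqrt d$ for every norm.

*Proof.* For (a), use the identity.

For (b), pad with zeros to a dimension $m<2d$ that is a power of two. Let $H$ be an $m\times m$ Hadamard matrix, and put $\Phi=m^{1/p-1}H$. Hölder's inequality gives $\|\Phi x\|_\infty\le\|x\|_p$. The other inequality follows from

$$\|Hx\|_\infty\ge m^{-1/2}\|Hx\|_2=\|x\|_2\ge m^{1/2-1/p}\|x\|_p.$$

Part (c) is a standard combination of two theorems. By John's theorem (see [1]), we can choose coordinates such that $\|x\|\le\|x\|_2$ and such that there are Euclidean unit vectors $u_i$ and weights $c_i>0$ with $|\langle u_i,x\rangle|\le\|x\|$ for all $x$ and $\sum_i c_iu_iu_i^{\mathsf T}=I$. By Batson, Spielman and Srivastava [2], any such decomposition of $I$ can be reweighted, with at most $4d$ nonzero weights $c_i'\ge0$, so that $I\preceq\sum_i c_i'u_iu_i^{\mathsf T}\preceq9I$. Taking traces gives $\sum_i c_i'\le9d$. Let $\Phi x$ list the values $\langle u_i,x\rangle$ with $c_i'>0$. Then

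$$\|\Phi x\|_\infty^2\le\|x\|^2\le\sum_i c_i'\langle u_i,x\rangle^2\le9d\,\|\Phi x\|_\infty^2.\qquad∎$$

*Proof of Theorem 2, parts 1 and 2.* Combine Lemmas 4–7. The maps for $L_p$ are explicit, and for a fixed norm the map is fixed. Replacing a map by a rational approximation costs only a constant factor. ∎

**Corollary 8.** In Euclidean spaces of arbitrary dimension, both problems have a deterministic polynomial-time $O(\log^{3/2}k)$-approximation.

*Proof.* Only the at most $k$ points of $C$ have to be ordered. The derandomized Johnson–Lindenstrauss lemma [7] embeds them into Euclidean dimension $O(\log k)$ with constant distortion in polynomial time. So (2) holds with $m=O(\log k)$ and $\alpha=O(\sqrt{\log k})$. ∎

#### 3.3.3 Doubling Metrics and Planar Connectivity Graphs

Two further bounds follow from known decomposition methods. The first uses the random partitions of [4] and the local lemma argument of [12].

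**Proposition 9.** For doubling dimension $D\ge2$, an $O(D^2\log D)$-approximation for either problem can be computed in expected polynomial time.

*Proof.* We order $C$ at scale $2r$, normalized to 1. For $R\ge\varepsilon$, a ball of radius $R$ contains at most $(4R/\varepsilon)^D$ points with pairwise distances above $\varepsilon$. We may assume that $D$ is an integer. Put $J=6D$ and $\rho=4J$. Let $Y$ and $Z$ be maximal subsets of $C$ with pairwise distances above $\rho$ and above 1, respectively. Balls below are taken in $C$.

A *trial of type $j\in\{0,\dots,J-1\}$* gives independent uniform labels to the points of $Y$. Each point of $C$ then joins the cell of the smallest label within distance $\rho+4j+2$. For $z\in Z$, the ball $B(z,2)$ lies in one cell with probability at least

$$q_j=\frac{|Y\cap B(z,\rho+4j)|}{|Y\cap B(z,\rho+4j+4)|}.$$

The product of the $q_j$ telescopes and is at least $8^{-D}$. By $1-q\le\ln(1/q)$ and the AM–GM inequality, $\prod_j(1-q_j)\le(D\ln8/J)^J\le2^{-J}$.

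Run $t$ independent trials of each type. The event that $B(z,2)$ is split in all of them has probability at most $2^{-Jt}$. It depends only on labels within distance $2\rho$ of $z$, so it shares variables with at most $(16\rho)^D$ such events, itself included. For some $t=O(\log D)$ we have $e\,2^{-Jt}(16\rho)^D\le1$. Under this condition, the algorithm of Moser and Tardos [15] avoids all the events in expected polynomial time.

Sort the points $x\in C$ by the first trial in which $B(x,1)$ lies in one cell. A chain splits into at most $Jt$ parts, each contained in a cell of diameter at most $4\rho$. The stretch is thus at most $Jt(4\rho+1)=O(D^2\log D)$, and Lemma 5 applies. ∎

**Proposition 10.** If $G$ is planar, both problems have a polynomial-time $O(1)$-approximation for every metric.

*Proof.* We use a result of Davies [5, Theorem 1.2 and the remarks following it]. Given a planar graph and a family of connected vertex sets, one can 3-color the family in polynomial time so that any two sets joined by a monochromatic path in the intersection graph are at distance $O(1)$ in that graph. Apply this to the sets $T_c$ and sort $C$ by color.

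The proof of Lemma 5 uses only chains in which consecutive sets $T_c$ intersect. Such a chain consists of at most three monochromatic paths, so its endpoints are at distance $O(r)$. ∎

### 3.4 A Lower Bound for Orders and Well-separated Partitions

For the Euclidean norm we lost a factor $\sqrt d$ by passing to $L_\infty$. We now show that this loss is essentially unavoidable. In this subsection, $|\cdot|$ denotes the Euclidean norm of a vector.

**Theorem 11.** For all sufficiently large $d$ there is a set $X\subset\mathbb R^d$ of $d^{O(d)}$ points on which every order has Euclidean stretch $\Omega((d/\log d)^{3/2})$ at scale 1.

We turn an order into a map $F$ that moves points only a little. Such a map cannot shrink volume too much everywhere. On the other hand, $F$ sends each small ball close to the convex hull of a short curve, and this forces its singular values to decay quadratically.

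*Proof.* Let $K$ be the closed ball of radius $R=d^3$ around the origin. Let $X\subset K$ be a maximal set with pairwise distances above $1/8$. It has at most $(16R+1)^d$ points, and every point of $K$ is within $1/8$ of $X$. Consider an order with stretch at most $\sigma$. We may assume $1\le\sigma\le d^2-1$. Set

$$\varepsilon=d^{-2},\qquad a=7\sqrt{\ln d},\qquad \eta=(a+1)\varepsilon,\qquad\lambda=40\ln d.$$

**Step 1: Steiner points.** For $v\in X$, let $U(v)$ be the set of last points of the 1-chains that start at $v$. It contains $v$. For a standard Gaussian vector $g$, define

$$h_v(g)=\max_{y\in U(v)}\langle g,y\rangle,\qquad w(v)=\mathbb E\,h_v(g),\qquad s(v)=\mathbb E\,[g\,h_v(g)].$$

We have $0\le h_v(g)-\langle g,v\rangle\le\sigma|g|$ and $\mathbb E[g\langle g,v\rangle]=v$. Taking inner products with unit vectors and applying Cauchy–Schwarz gives

$$0\le w(v)\le\sigma\sqrt d,\qquad |s(v)-v|\le\sigma\sqrt d. \tag{3}$$

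Next we show that

$$|s(u)-s(v)|\le a\,|w(u)-w(v)|+\varepsilon\qquad\text{whenever }|u-v|\le1. \tag{4}$$

Say $u\prec v$. Then $U(u)\subseteq U(v)$, so $\varphi=h_v-h_u$ satisfies $0\le\varphi(g)\le(\sigma+1)|g|$. Let $\xi$ be the inner product of $g$ with an arbitrary unit vector. Then

$$\mathbb E[\xi\varphi]\le a\,\mathbb E\varphi+\big(\mathbb E[\xi^2\mathbf 1_{\xi>a}]\big)^{1/2}(\mathbb E\varphi^2)^{1/2}.$$

Here $\mathbb E[\xi^2\mathbf 1_{\xi>a}]\le\sqrt3\,e^{-a^2/4}$ and $\mathbb E\varphi^2\le d^5$, so the last term is at most $\varepsilon$. This proves (4).

**Step 2: A Lipschitz interpolation.** Divide $X$ into levels $X_j=\{v: j\varepsilon\le w(v)<(j+1)\varepsilon\}$ and discard the empty ones. By (3), there are $M\le d^{4.5}+1$ levels. By (4), two points of one level at distance at most 1 have $s$-values within $\eta$ of each other.

For $x$ with $\operatorname{dist}(x,X_j)<1/3$, define $s_j(x)\in\mathbb R^d$ coordinatewise by

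$$s_j(x)_i=\min\{s(v)_i+12\eta|x-v| : v\in X_j,\ |x-v|\le1/2\}.$$

The values $s(v)_i$ in this minimum differ by at most $\eta$. Comparing with a point at distance below $1/3$ shows that every minimizer has $|x-v|<5/12$. Near $x$ the minimum can therefore be taken over a fixed set, so each coordinate of $s_j$ is locally $12\eta$-Lipschitz. Moreover,

$$|s_j(x)-s(v)|\le6\eta\sqrt d\qquad\text{for }v\in X_j\text{ with }|x-v|\le1/2. \tag{5}$$

For $x\in K$ put

$$\omega_j(x)=\max\{0,\ e^{\lambda(1/4-\operatorname{dist}(x,X_j))}-1\},\qquad \omega=\sum_j\omega_j,\qquad p_j=\omega_j/\omega.$$

Some level is within $1/8$ of $x$, so $\omega\ge d^5-1\ge M$. Almost everywhere we have $|\nabla\omega_j|\le\lambda(\omega_j+1)$, and hence

$$\sum_j|\nabla p_j|\le\frac2\omega\sum_j|\nabla\omega_j|\le4\lambda,\qquad\sum_j\nabla p_j=0. \tag{6}$$

Define $F(x)=\sum_jp_j(x)s_j(x)$, omitting the terms with $p_j(x)=0$. The support of $p_j$ lies inside the open domain of $s_j$, so $F$ is locally Lipschitz on $K$.

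By (3) and (5), $|F(x)-x|\le\sigma\sqrt d+1\le R/2$. For $|y|\le R/2$, the continuous map $x\mapsto y+x-F(x)$ thus sends $K$ into itself. By Brouwer's theorem it has a fixed point, which means $y\in F(K)$. The area formula now gives

$$\int_K|\det F'|\ge\operatorname{vol}F(K)\ge2^{-d}\operatorname{vol}K.$$

Fix an interior point $x$ with $|\det F'(x)|\ge2^{-d}$ at which (6) holds and all functions involved are differentiable.

**Step 3: Singular values.** Let $I=\{j:\operatorname{dist}(x,X_j)\le1/4\}$. All other $p_j$ vanish near $x$, so

$$F'(x)=\sum_{j\in I}s_j(x)\nabla p_j(x)^{\mathsf T}+\sum_{j\in I}p_j(x)s_j'(x). \tag{7}$$

For $i,j\in I$, choose points of $X_i$ and $X_j$ within $1/4$ of $x$. Applying (4) and (5) to them yields

$$|s_i(x)-s_j(x)|\le a\varepsilon|i-j|+\eta+12\eta\sqrt d\le a\varepsilon|i-j|+1/d.$$

Fix $t\in\{1,\dots,d\}$. Cut $[0,\sigma\sqrt d]$ into $t$ equal intervals, and group the indices $j\in I$ by the interval that contains $j\varepsilon$. In the first sum of (7), replace each $s_j(x)$ by one representative of its group. The resulting matrix $A_t$ has rank at most $t-1$, since there are at most $t$ groups and the gradients sum to zero.

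Write $\|\cdot\|_*$ for the nuclear norm, the sum of the singular values. Each replacement moves a vector by at most $2a\sigma\sqrt d/t$. Each $s_j'(x)$ has $d$ rows of length at most $12\eta$. Together with (6), this gives

$$\|F'(x)-A_t\|_*\le\frac{8\lambda a\sigma\sqrt d}{t}+12\eta d\le\frac Qt,\qquad\text{where }Q=9\lambda a\sigma\sqrt d.$$

So the $t$-th largest singular value of $F'(x)-A_t$ is at most $Q/t^2$. Let $\tau_1\ge\dots\ge\tau_d$ be the singular values of $F'(x)$. Since $A_t$ has rank at most $t-1$, Weyl's inequality gives $\tau_{2t-1}\le Q/t^2$ whenever $2t-1\le d$. Taking $t=\lceil i/2\rceil$, we get $\tau_i\le4Q/i^2$ for all $i$. Therefore

$$2^{-d}\le|\det F'(x)|\le\frac{(4Q)^d}{(d!)^2}\le\Big(\frac{4e^2Q}{d^2}\Big)^d.$$

Thus $Q\ge d^2/(8e^2)$, which means $\sigma=\Omega(d^{3/2}/\log^{3/2}d)$. ∎

**Corollary 12.** For every $1\le p\le\infty$, some finite subset of $\mathbb R^d$ requires stretch $\Omega(d^{1+1/\max\{p,2\}}/\log^{3/2}d)$ in the $L_p$-metric. For all large $k$, some Euclidean set of at most $k$ points requires stretch $\Omega(\log^{3/2}k/(\log\log k)^3)$. The same lower bounds hold for the quantity (1) of every $\frac12$-well-separated partition of these sets.

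*Proof.* For $p\ge2$, use $d^{1/p-1/2}|x|\le\|x\|_p\le|x|$. For $p\le2$, the space contains a subspace of dimension $\Omega(d)$ that is Euclidean up to distortion 2 [9], and we apply Theorem 11 there. For the second statement, take $d=\Theta(\log k/\log\log k)$. The last statement holds because (1) bounds the stretch of an order. ∎

## 4 Approximation Hardness in Every Normed Space

We now prove part 3 of Theorem 2. The reduction starts from the following result.

**Theorem 13 (Guruswami and Lee [13]).** For every fixed $k\ge2$, it is NP-hard to distinguish the following two cases for a $2k$-uniform hypergraph.

- **Yes:** There is a $k$-coloring of the vertices in which every hyperedge contains all $k$ colors.
- **No:** Every $k$-coloring of the vertices has a monochromatic hyperedge.

### 4.1 Halving the Number of Colors

Fix a sufficiently large $d$ and a norm on $\mathbb R^d$ with open unit ball $B$. Let $X$ be a maximal subset of $dB$ with pairwise distances above 1. We call its elements *sites* and put $k=|X|$. Comparing volumes gives $k\le(2d+1)^d$.

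Let $\pi:dB\to X$ send each point to a nearest site, with ties broken by a fixed order. Then $\|\pi(y)-y\|\le1$. For $S\subseteq X$ and $x\in S$, define

$$\mu(S)=\frac{\operatorname{vol}\pi^{-1}(S)}{\operatorname{vol}(dB)},\qquad N_S(x)=\{z\in S:\|z-x\|\le4\}.$$

Finally, set

$$\Delta=\frac d{4\ln d}-2,\qquad\gamma=e\,d^{-3}+2^{-d}.$$

**Lemma 14.** Let $S\subseteq X$, and let $\chi:S\to W$ be a coloring whose classes have diameter at most $\Delta$. There is a set $W'\subseteq W$ with $|W'|\le|W|/2$ such that

$$S'=\{x\in S:\chi(N_S(x))\cap W'\ne\emptyset\}$$

satisfies $\mu(S')\ge\mu(S)-\gamma$.

*Proof.* Let $L$ be the set of sites $x\in S$ for which $N_S(x)$ contains at most $d$ colors. We first show that $\mu(L)\le e\,d^{-3}$.

For $c\in W$, let $Y_c=\pi^{-1}(L\cap\chi^{-1}(c))$. If nonempty, this set lies in a ball of radius $\Delta+1$. The Brunn–Minkowski inequality (see [1]) then gives

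$$\operatorname{vol}(Y_c+B)\ge\big(\operatorname{vol}(Y_c)^{1/d}+\operatorname{vol}(B)^{1/d}\big)^d\ge\Big(1+\frac1{\Delta+1}\Big)^d\operatorname{vol}(Y_c)\ge d^4\operatorname{vol}(Y_c).$$

The last step uses $\ln(1+1/(\Delta+1))\ge1/(\Delta+2)$.

If a point $y$ lies in $Y_c+B$, then some site of $L$ with color $c$ is within distance 2 of $y$. For a fixed $y$, these sites are pairwise within distance 4. By the definition of $L$, the point $y$ therefore lies in at most $d$ of the sets $Y_c+B$. All these sets are contained in $(d+1)B$, so

$$d^4\sum_c\operatorname{vol}(Y_c)\le d\cdot\operatorname{vol}((d+1)B)\le e\,d\cdot\operatorname{vol}(dB).$$

This proves the bound on $\mu(L)$.

Now split $W$ into two parts by independent fair coin flips. For $x\in S\setminus L$, the probability that all colors of $N_S(x)$ land in the same part is at most $2^{-d}$. Choose a split for which the sites of $S\setminus L$ with this property have measure at most $2^{-d}$, and let $W'$ be the smaller part. All other sites of $S\setminus L$ belong to $S'$. ∎

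### 4.2 The Instance

Let $(U,\mathcal E)$ be a hypergraph as in Theorem 13. A *gadget* $\Gamma(t,S,P)$ is specified by a height $t\ge0$, a set $S\subseteq X$, and a nonempty set $P_x$ of previously created vertices for each $x\in S$. We call the sets $P_x$ its *ports*. A gadget of height 0 creates nothing. A gadget of height $t\ge1$ is built in two steps.

1. For each $z\in S$, create a copy $U_z$ of $U$ whose vertices have site $z$. Join every vertex of $U_z$ to every vertex of $P_x$, for all $x\in N_S(z)$.
2. Consider every subset $S'\subseteq S$ and every way of choosing, for each $x\in S'$, a site $z_x\in N_S(x)$ and a hyperedge $e_x\in\mathcal E$. For each such choice, build a separate *child* $\Gamma(t-1,S',P')$, where $P'_x$ is the copy of $e_x$ in $U_{z_x}$.

The *interior* of a gadget consists of the vertices created by it and by its descendants. Every edge that leaves the interior ends in a port of the gadget.

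The graph $G$ consists of one *root* $r_x$ with site $x$ for each $x\in X$, together with $k+1$ copies of the gadget with height $T=\lfloor\log_2k\rfloor+1$, site set $X$, and ports $P_x=\{r_x\}$. Place the vertices at distinct rational points, each within distance $1/2$ of its site. The number of clusters is $k$.

A gadget has at most $(1+k|\mathcal E|)^k$ children. Since $X$, $k$ and $T$ are fixed, the construction takes polynomial time.

### 4.3 Analysis

**Lemma 15.** In the Yes case there is a solution of radius at most 5.

*Proof.* Identify the $k$ colors of the hypergraph with the sites. We grow one cluster $C_x$ from each root $r_x$, processing parents before children. We maintain that the clusters are connected and that every port $P_x$ of the current gadget contains a vertex of $C_x$. This holds for the top gadgets.

Consider a gadget with site set $S$ and a vertex of $U_z$ with color $x$. Put the vertex into $C_x$ if $x\in N_S(z)$, and into $C_z$ otherwise. In both cases it is adjacent to a port vertex of its cluster.

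Now consider a port $P'_x$ of a child. It is a hyperedge in some $U_z$ with $x\in N_S(z)$. It contains a vertex of color $x$, and that vertex was put into $C_x$. So the invariant is preserved.

Every vertex of $C_x$ has its site within distance 4 of $x$, and hence lies within distance 5 of $r_x$. ∎

**Lemma 16.** In the No case, every solution has a cluster of diameter greater than $\Delta-1$.

*Proof.* Suppose not. Then the sites that occur in any one cluster are pairwise within distance $\Delta$.

The $k+1$ top gadgets have disjoint interiors, so one of these interiors contains no entire cluster. We consider only this gadget and its descendants. Because clusters are connected, a cluster that meets the interior of such a gadget also meets one of its ports.

We show by induction on $j=0,\dots,T$ that one of these gadgets has height $T-j$, has a site set $S$ with $\mu(S)\ge1-j\gamma$, and has ports that together meet at most $k/2^j$ clusters. The top gadget serves for $j=0$.

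Take such a gadget for some $j<T$, and let $W$ be the set of clusters that meet its ports. For each $z\in S$, the clustering colors $U_z$ with at most $k$ colors, all from $W$. So some hyperedge $f_z$ of $U_z$ lies in a single cluster $\chi(z)\in W$. The classes of $\chi$ have diameter at most $\Delta$. Let $W'$ and $S'$ be given by Lemma 14.

For each $x\in S'$, choose $z_x\in N_S(x)$ with $\chi(z_x)\in W'$. The gadget has a child with site set $S'$ and ports $P'_x=f_{z_x}$. These ports meet only clusters from $W'$, and $\mu(S')\ge1-(j+1)\gamma$. This completes the induction.

For large $d$ we have $T\le d^2$, and so $T\gamma<1$. The gadget for $j=T$ therefore has a nonempty site set, and hence a nonempty port. But its ports meet at most $k/2^T<1$ clusters, a contradiction. ∎

*Proof of Theorem 2, part 3.* In the Yes case, the optimal radius is at most 5 and the optimal diameter is at most 10. In the No case, they exceed $(\Delta-1)/2$ and $\Delta-1$, respectively. For large $d$, the gap $(\Delta-1)/10$ is at least $d/(50\ln d)$. No requirement on the size of $d$ depended on the norm. ∎

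**Corollary 17.** Both problems are NP-hard to approximate within $\Omega(D/\log D)$ in doubling dimension $D$, and within $\Omega(\log k/(\log\log k)^2)$ in Euclidean space, for all sufficiently large fixed $D$ and $k$.

*Proof.* By a volume argument, every subset of a $d$-dimensional normed space has doubling constant at most $5^d$. This gives the first bound. For the second, take the largest $d$ with $(2d+1)^d\le k$, and add $k-|X|$ isolated vertices, each of which needs its own cluster. ∎

**Corollary 18.** For every norm on $\mathbb R^d$, the worst-case ratio between the disjoint and the non-disjoint optimum is $\Omega(d/\log d)$ and $O(d^{3/2})$. For $L_\infty$ it is $O(d)$.

*Proof.* Lemma 4 also holds with the non-disjoint optimum, by the same proof. This gives the upper bounds.

For the lower bound, run the construction on the hypergraph with one vertex and one singleton hyperedge. The proof of Lemma 16 applies unchanged. For $x\in X$, let $C_x$ contain $r_x$ and the sets $U_z$ with $z\in N_S(x)$ from all gadgets whose site set $S$ contains $x$. These $k$ sets are connected, cover all vertices, and have radius at most 5. ∎

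## 5 Conclusions and Open Problems

Unless $\mathrm P=\mathrm{NP}$, the best ratio for connected $k$-center and $k$-diameter under the maximum norm is linear in the dimension, up to a logarithmic factor. For every other norm the exponent lies between 1 and $3/2$.

We have not determined the Euclidean exponent. Theorem 11 is a lower bound for orders and well-separated partitions, and it is not a hardness result. An algorithm that makes more use of the connectivity graph might do better. The best ratio in general metrics also remains open. Corollary 12 shows that the guarantee (1) cannot reach $O(\log k)$, and the best upper bound on (1) that we use is the $O(\log^2k)$ of [6, 14]. We do not know whether some metric on $k$ points requires stretch $\log^{2-o(1)}k$.
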